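\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Intertwinings for Continuum Particle Systems:\\ Infinite Mass and a Converse}
\author{Claude}
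\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Floreani, Jansen and Wagner (2024) proved that a consistent particle system which is reversible for a Pascal point process of finite mass has an ${\rm SU}(1,1)$ symmetry, and hence is intertwined by Meixner polynomials. We remove the assumption of finite mass and replace reversibility by a necessary and sufficient condition. For every $\sigma$-finite intensity, the Meixner chaos isomorphism carries a Markov operator for finitely many particles to a Markov operator if and only if the former and its time reversal are consistent. The infinite-particle dynamics is constructed, not assumed, and it is characterized intrinsically. For finite mass we determine exactly which single unitaries force the full symmetry. As an application we construct the continuum symmetric inclusion process with infinitely many particles.
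\end{abstract}

\section{Introduction}

A particle system is called consistent if its time evolution commutes with the removal of a randomly chosen particle. This property underlies the self-duality of independent walkers and of the symmetric inclusion process. For reversible systems on discrete sets, consistency and self-duality are equivalent \cite{CGR}, and dualities with orthogonal polynomials arise from unitary symmetries \cite{CFGGR}. In the continuum, dualities are expressed as intertwining relations \cite{FJRW}.

Floreani, Jansen and Wagner \cite{FJW} extended the algebraic picture to a general Borel space $E$. Let $\alpha$ be a \emph{finite} measure on $E$. Their main theorem \cite[Theorem~2.3]{FJW} states that a consistent semigroup which is \emph{reversible} for a Pascal law with parameter $\alpha$ commutes with a family of unitaries representing ${\rm SU}(1,1)$. One of these unitaries sends $n$-particle functions to Meixner polynomials of degree $n$ \cite[Theorem~2.4]{FJW}. For infinite $\alpha$ they point out that its role should be taken by the chaos isomorphism of the Pascal process \cite{Lyt}; see also \cite{FJW2}.

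The strongest result for infinite mass known to us is due to Wagner \cite{Wag}. He proves the Meixner intertwining when the $n$-particle dynamics is reversible and a consistent process with infinitely many particles is already given. Such a process is available for families that are strongly consistent in the sense of Le Jan and Raimond \cite{LR}, for example sticky Brownian motions. The inclusion process is not strongly consistent, and its construction in the continuum with infinitely many particles was left open in \cite[Section~5]{FJRW}.

This article settles for which dynamics the intertwining holds, for arbitrary $\sigma$-finite $\alpha$. We first show that every consistent dynamics preserving the natural measure on finite configurations has a unique extension to infinite configurations, and that finite systems converge to it locally in total variation (Theorem~\ref{thm:limit}). Our main result (Theorem~\ref{thm:main}) says that the chaos isomorphism transforms a Markov operator into a Markov operator if and only if the operator and its time reversal are both consistent. It also describes the resulting infinite systems without reference to finite ones: they are the Markov operators that preserve each Meixner chaos and act on the first chaos by a one-particle Markov operator. Positivity and consistency of all the $n$-particle operators then follow.

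For finite $\alpha$ we obtain the exact form of \cite[Theorem~2.3]{FJW}. Consistency of the process and of its time reversal is equivalent to the ${\rm SU}(1,1)$ symmetry, and commutation with one unitary outside an explicit exceptional set already implies it (Theorem~\ref{thm:finite}). Reversibility cannot be weakened to mere stationarity (Appendix~\ref{app:stick}).

Several ingredients have predecessors. Infinite systems on $\mathbb Z^d$ were constructed from finite ones through duality and factorial moments by Chen and Sau \cite[Appendix]{CS}, and our proof of Theorem~\ref{thm:limit} follows the same principle. For the Poisson chaos, Surgailis \cite{Sur} determined which second quantized one-particle operators are Markov. Markov operators that preserve orthogonal polynomials are the subject of the theory of Lancaster distributions, see \cite{Gri,GS} and references therein; from that theory we borrow the idea of extracting positivity from leading coefficients. The converse direction of Theorem~\ref{thm:main} combines this idea with an exponential tilting estimate that is uniform in the tilt (Lemma~\ref{lem:tilt}). We do not address regularity of sample paths.

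Section~\ref{sec:results} contains the setting and the results. Section~\ref{sec:chaos} recalls the chaos isomorphism in the form we need. The three theorems are proven in Sections~\ref{sec:limit}, \ref{sec:main} and~\ref{sec:finite}, and the inclusion process is treated in Section~\ref{sec:sip}. Appendix~\ref{app} gives two counterexamples.

\section{Setting and main results}\label{sec:results}

Let $(E,\mathcal E)$ be a Borel space and $\alpha\neq0$ a $\sigma$-finite measure on it. Fix sets $E_1\subset E_2\subset\cdots$ of finite measure with union $E$, with $E_j=E$ if $\alpha$ is finite. A measurable set is \emph{local} if it is contained in some $E_j$. A function on $E$ is \emph{local} if it is bounded, measurable, and vanishes off a local set.

Let $\bN$ be the space of counting measures that are finite on local sets, with the $\sigma$-algebra generated by the counting variables. We write $N(\eta)=\eta(E)$, and $\eta_B$ for the restriction of $\eta$ to $B$. The set $\bN_{<\infty}$ of finite configurations is the union of the \emph{sectors} $\bN_n=\{N=n\}$, and $\bN(B)$ is the set of finite configurations carried by $B$. For a function $u$ on $E$ put
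\[
 e_u\Bigl(\sum\nolimits_i\delta_{x_i}\Bigr)=\prod\nolimits_i u(x_i),\qquad e_{u,n}=e_u\one_{\bN_n}.
\]

\subsection{Pascal point process and extended Fock space}

For $p\in(0,1)$, the \emph{Pascal law} $\rho_p$ is the probability measure on $\bN$ under which the counts in disjoint local sets are independent and $\eta(B)=n$ has probability $(1-p)^{\alpha(B)}p^n(\alpha(B))_n/n!$, where $(\cdot)_n$ is the rising factorial. Set $\cH_p=L^2(\bN,\rho_p)$ and
\[
 s=\sqrt p,\qquad r=\frac p{1-p},\qquad \kappa=\frac{1-p}{\sqrt p}.
\]
Define symmetric measures on $E^n$ by
\[
 \lambda_n(\dd x_1\cdots\dd x_n)=\alpha(\dd x_1)(\alpha+\delta_{x_1})(\dd x_2)\cdots(\alpha+\delta_{x_1}+\dots+\delta_{x_{n-1}})(\dd x_n).
\]
For $f\colon\bN_{<\infty}\to\C$ write $f_n(x_1,\dots,x_n)=f(\delta_{x_1}+\dots+\delta_{x_n})$, and let $\lambda$ be the measure on $\bN_{<\infty}$ with
\[
 \int f\,\dd\lambda=f(0)+\sum_{n\ge1}\frac1{n!}\int f_n\,\dd\lambda_n .
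\]
The \emph{extended Fock space} is $\fF=L^2(\bN_{<\infty},\lambda)$.

Let $\mathcal P_n\subset\cH_p$ be the closure of the polynomials of degree at most $n$ in the variables $\int u\,\dd\eta$, with $u$ local. The $n$-th \emph{Meixner chaos} is $\mathcal P_n\ominus\mathcal P_{n-1}$. The Meixner polynomial $I_n(f_n)$ is the projection of $\int f_n\,\dd\eta^{\otimes n}$ onto it, extended by continuity to symmetric $f_n\in L^2(\lambda_n)$. The \emph{chaos isomorphism} \cite[Corollary~5.3]{Lyt} is the unitary operator
\begin{equation}\label{eq:U}
 \cU\colon\fF\to\cH_p,\qquad \cU f=\sum_{n\geq0}\frac{\kappa^n}{n!}I_n(f_n).
\end{equation}

\subsection{Consistency}

A \emph{Markov operator} on $L^2(m)$, for a $\sigma$-finite measure $m$ on a Borel space, is an operator given by a probability kernel that leaves $m$ invariant. Equivalently, it is bounded and positivity preserving, and $P\one=P^*\one=\one$ for the monotone extensions to non-negative functions. The adjoint $P^*$ is again a Markov operator, the \emph{time reversal}.

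For measurable $f\ge0$ on $\bN_{<\infty}$ set
\[
 \cA f(\xi)=\int f(\xi-\delta_x)\,\xi(\dd x),\qquad
 \cB f(\xi)=\int f(\xi+\delta_x)\,(\alpha+\xi)(\dd x),\qquad
 Kf(\eta)=\sum_{\xi\subset\eta}f(\xi).
\]
The last sum runs over the finite subcollections of the particles of $\eta\in\bN$, counted with multiplicity; $K$ is the $K$-transform \cite{KK}. The raising and lowering operators of \cite{FJW} are $k^+(\one)=\cA/s$ and $k^-(\one)=s\cB$.

\begin{Definition}
A probability kernel $P$ on $\bN_{<\infty}$ is \emph{consistent} if $P\cA f=\cA Pf$ for all measurable $f\geq0$. For a Markov operator the identity is required almost everywhere. A Markov operator $P$ is \emph{biconsistent} if $P$ and $P^*$ are consistent.
\end{Definition}

Consistent reversible operators are biconsistent. So are the operators induced by $\alpha$-preserving bimeasurable bijections of $E$. Since products and mixtures of biconsistent operators are biconsistent, the class contains many non-reversible dynamics.

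\subsection{Infinitely many particles}

Call a probability measure $\nu$ on $\bN$ \emph{tempered} if, for some $C<\infty$,
\[
 \int Kf\,\dd\nu\le\int C^Nf\,\dd\lambda\qquad\text{for all measurable } f\geq0 .
\]
All the Pascal laws $\rho_p$ are tempered, as are Poisson laws whose intensity is bounded by a multiple of $\alpha$. Laws on $\bN$ converge \emph{locally in total variation} if their images under $\eta\mapsto\eta_B$ converge in total variation for each local $B$.

\begin{Theorem}\label{thm:limit}
Let $P$ be a consistent Markov operator on $\fF$. There is a probability kernel $\widehat P$ on $\bN$ such that the following holds for every tempered $\nu$.
\begin{enumerate}
\item[(a)] For $\nu$-almost all $\eta$, $\widehat P(\eta,\cdot)$ is the only probability measure satisfying $\widehat PKf(\eta)=KPf(\eta)$ for all measurable $f\geq0$.
\item[(b)] For $\nu$-almost all $\eta$, $P(\eta_{E_j},\cdot)\to\widehat P(\eta,\cdot)$ locally in total variation.
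\item[(c)] The measure $\nu\widehat P$ is tempered, and $\rho_p\widehat P=\rho_p$ for all $p\in(0,1)$.
\item[(d)] If $R$ is another consistent Markov operator, then $\widehat{PR}(\eta,\cdot)=(\widehat P\widehat R)(\eta,\cdot)$ for $\nu$-almost all $\eta$.
\end{enumerate}
\end{Theorem}

A criterion for (a) and (b) at a given configuration $\eta$ is in Proposition~\ref{prop:pointwise}.

\begin{Corollary}\label{cor:process}
Let $(P_t)_{t\ge0}$ be a semigroup of consistent probability kernels on $\bN_{<\infty}$ that leave $\lambda$ invariant, and let $\nu$ be tempered. There is a Markov process $(\eta_t)_{t\geq0}$ on $\bN$ with initial law $\nu$ and transition kernels $\widehat P_t$. For fixed $t_1<\dots<t_m$ and $\nu$-almost all $\eta$, the joint law at these times of the finite system started from $\eta_{E_j}$ converges, locally in total variation, to the law of $(\eta_{t_1},\dots,\eta_{t_m})$ given $\eta_0=\eta$.
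\end{Corollary}

\subsection{Characterization of the Meixner intertwining}

\begin{Theorem}\label{thm:main}
Let $\alpha$ be $\sigma$-finite and $p\in(0,1)$. Let $T$ be a bounded operator on $\fF$ and $Q=\cU T\cU^{-1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is a biconsistent Markov operator.
\item[(ii)] $T$ and $Q$ are both Markov operators.
\item[(iii)] $Q$ is a Markov operator that leaves every Meixner chaos invariant, and the restriction of $T$ to the one-particle space $L^2(\alpha)$ is a Markov operator.
\end{enumerate}
If they hold, then $Q=\widehat T$.
\end{Theorem}

Condition (i) does not involve $p$, so (ii) and (iii) hold for all $p$ once they hold for one. The one-particle condition in (iii) expresses conservation of mass on average. Without it, $T$ need not even preserve positivity (Appendix~\ref{app:rot}).

\begin{Corollary}
In the setting of Corollary~\ref{cor:process}, fix $t$ and $p$. The relation
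\[
 \widehat P_tI_n(f_n)=I_n\bigl((P_tf)_n\bigr)\qquad\text{for all } n\geq 0 \text{ and } f\in\fF
\]
holds if and only if $P_t^*$ is consistent. If $\lambda$ is reversible for $(P_t)$, the relation holds for all $t$ and $p$, and every $\rho_p$ is reversible for $(\widehat P_t)$.
\end{Corollary}

\begin{proof}
A consistent operator preserves the sectors (Section~\ref{sec:chaos}), so the relation means $\widehat P_t\cU=\cU P_t$. Now apply Theorem~\ref{thm:main}. Self-adjointness is preserved by unitary equivalence.
\end{proof}

\subsection{Unitary symmetries for finite mass}

Let $\alpha$ be finite, so that $\bN=\bN_{<\infty}$. The unitaries of \cite[Section~2.3]{FJW} are
\[
 U(\beta,\theta)=\exp\bigl(\beta k^+(\one)-\overline\beta k^-(\one)\bigr)\exp\bigl(\mathrm i\theta(\alpha(E)+2N)\bigr),\qquad\beta\in\C,\ \theta\in\mathbb R,
\]
acting on $\cH_p$. To $U(\beta,\theta)$ belongs the automorphism of the unit disk
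\[
 g(z)=\frac{\e^{2\mathrm i\theta}z+b}{1+\overline b\,\e^{2\mathrm i\theta}z},\qquad b=\frac\beta{|\beta|}\tanh|\beta|\quad(b=0\text{ if }\beta=0).
\]
We call $U(\beta,\theta)$ \emph{exceptional} if $g$ fixes $0$, or fixes $\sqrt p$, or exchanges $0$ and $\sqrt p$.

\begin{Theorem}\label{thm:finite}
Let $\alpha$ be finite and $P$ a Markov operator on $\cH_p$. The following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is biconsistent.
\item[(b)] $P$ commutes with all $U(\beta,\theta)$.
\item[(c)] $P$ commutes with one non-exceptional $U(\beta,\theta)$.
\end{enumerate}
If $\alpha$ is not concentrated on a single point, then each exceptional $U(\beta,\theta)$ commutes with a self-adjoint Markov operator that is not consistent.
\end{Theorem}

For $P=P^*$, the implication (a)$\Rightarrow$(b) is \cite[Theorem~2.3]{FJW}.

\subsection{Symmetric inclusion process}

Let $c\colon E^2\to[0,\infty)$ be measurable, symmetric and bounded, with $\sup_x\int c(x,y)\,\alpha(\dd y)<\infty$. The generalized symmetric inclusion process \cite{FJRW} has the formal generator
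\begin{equation}\label{eq:sip}
 LF(\eta)=\iint\bigl(F(\eta-\delta_x+\delta_y)-F(\eta)\bigr)\,c(x,y)\,\eta(\dd x)\,(\alpha+\eta)(\dd y).
\end{equation}
The rates are bounded on each sector, so $P_t=\e^{tL}$ is well defined on $\bN_{<\infty}$. Two particles at $x\ne y$ meet at $x$ at rate $c(x,y)(\alpha(\{x\})+1)$, whereas a lone particle at $y$ reaches $x$ at rate $c(x,y)\alpha(\{x\})$. Hence no labelling makes the process strongly consistent if $c(x,y)>0$.

\begin{Corollary}\label{cor:sip}
For every $\sigma$-finite $\alpha$, the semigroup $(P_t)$ is consistent and $\lambda$-reversible, so the results above apply. For each $p$, the operator \eqref{eq:sip} is essentially self-adjoint in $\cH_p$ on the polynomials in the variables $\int u\,\dd\eta$, $u$ local. Its closure generates the Markov semigroup $\widehat P_t=\cU P_t\cU^{-1}$.
\end{Corollary}

\section{The chaos isomorphism and the $K$-transform}\label{sec:chaos}

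We use the standard generating functionals (see, e.g., \cite{FJW,FJW2})
\begin{equation}\label{eq:gf}
 \int e_v\,\dd\rho_p=\exp\Bigl(-\int\log\frac{1-pv}{1-p}\,\dd\alpha\Bigr),\qquad
 \int e_u\,\dd\lambda=\exp\Bigl(-\int\log(1-u)\,\dd\alpha\Bigr).
\end{equation}
They are valid for local $v-1$ and $u$ with $\|v\|_\infty<1/p$ and $\|u\|_\infty<1$. Comparing them, and using $Ke_u=e_{1+u}$, one finds for local $B$ and $f\geq0$
\begin{equation}\label{eq:local}
 \int f(\eta_B)\,\rho_p(\dd\eta)=(1-p)^{\alpha(B)}\int_{\bN(B)}p^Nf\,\dd\lambda,\qquad
 \int Kf\,\dd\rho_p=\int r^Nf\,\dd\lambda .
\end{equation}
The definition and symmetry of $\lambda_n$ give, for $F\geq0$,
\begin{equation}\label{eq:mecke}
 \iint F(x,\xi-\delta_x)\,\xi(\dd x)\,\lambda(\dd\xi)=\iint F(x,\xi)\,(\alpha+\xi)(\dd x)\,\lambda(\dd\xi).
\end{equation}
Thus $\int(\cA f)g\,\dd\lambda=\int f\,\cB g\,\dd\lambda$ for $f,g\geq0$. In particular $\cA$, $\cB$ and $K$ respect null sets, and for a Markov operator $P$ on $\fF$ the time reversal is consistent if and only if $P\cB=\cB P$. Moreover $\cB$ maps $L^1(\bN_n,\lambda)$ boundedly to $L^1(\bN_{n-1},\lambda)$, and
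\begin{equation}\label{eq:intB}
 \int\cB f\,\dd\lambda=n\int f\,\dd\lambda\qquad\text{for } f\in L^1(\bN_n,\lambda).
\end{equation}

A consistent $P$ satisfies $P\cA^k\one=\cA^k\one$. The cases $k=1,2$ show that it is \emph{conservative}, that is, it preserves $N$; compare \cite[Proposition~4.1]{FJW}. Since $K=\sum_k\cA^k/k!$ on $\bN_{<\infty}$, it also satisfies $PK=KP$ there.

Let $\cD$ be the linear span of the functions $e_{u,n}$ with $u\geq0$ local and $n\ge0$. By polarization, $\cD$ contains all symmetrized tensor products of local functions. Hence it is invariant under $\cB$, and its non-negative elements are dense in the positive cones of $L^1(\lambda)$ and $\fF$. For local $z$ with $\operatorname{Re}(1+sz)$ bounded below by a positive constant, put
\[
 G_z(\eta)=\exp\Bigl(-\int\log(1+sz)\,\dd\alpha\Bigr)\prod_{x\in\eta}\frac{1+z(x)/s}{1+sz(x)},
\]
where the product respects multiplicities.

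The next lemma is essentially known; see \cite{Lyt} and \cite[Section~5]{FJW} for the generating function and \cite{Wag} for an explicit formula for $I_n$. We include a proof to fix normalizations and domains.

\begin{Lemma}\label{lem:chaos}
The operator $\cU$ is unitary, and $\cU\cD=K\cD$ is the space of polynomials in the variables $\int u\,\dd\eta$, $u$ local. If $f\in L^1(\lambda)\cap\fF$ is supported on finitely many sectors, then
\begin{equation}\label{eq:explicit}
 \cU f=K\e^{-r\cB}\kappa^Nf .
\end{equation}
For local $z$ and small $|t|$ we have $G_{tz}=\sum_nt^n\,\cU e_{z,n}$ in $\cH_p$.
\end{Lemma}

\begin{proof}
Let $W$ be the operator on the right of \eqref{eq:explicit}; the exponential series terminates. The value $\cB^kf(\xi)$ is an integral against the measure $\lambda_k$ built from $\alpha+\xi$. So \eqref{eq:gf} gives, for small local $u$,
\[
 \e^{-r\cB}e_u=\exp\Bigl(-\int\log(1+ru)\,\dd\alpha\Bigr)e_{u/(1+ru)} .
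\]
Take $u=\kappa tz$, apply $K$, and use $r\kappa=s$ and $s+\kappa=1/s$. This yields $\sum_nt^nWe_{z,n}=G_{tz}$. The series of absolute values is at most $C(1+\eps)^{\eta(B)}$, where $z$ vanishes off $B$ and $\eps\to0$ as $t\to0$. Hence the series converges in $\cH_p$ for small $|t|$.

For small local $z,w$, equation \eqref{eq:gf} and the identity $(1+s\overline z)(1+sw)-(s+\overline z)(s+w)=(1-p)(1-\overline zw)$ give
\[
 \la G_z,G_w\ra=\exp\Bigl(-\int\log(1-\overline zw)\,\dd\alpha\Bigr)=\la e_z,e_w\ra .
\]
Comparing Taylor coefficients shows that $W$ is isometric on $\cD$.

The map $\e^{-r\cB}\kappa^N$ is a triangular bijection of $\cD$. By Newton's identities, $Ke_{u,n}$ is a polynomial with leading term $(\int u\,\dd\eta)^n/n!$. So $W$ maps the elements of $\cD$ supported in $\{N\leq n\}$ onto the polynomials of degree at most $n$. By isometry, $We_{u,n}$ is orthogonal to $\mathcal P_{n-1}$, and therefore equals $\kappa^nI_n(u^{\otimes n})/n!$. Polynomials are dense in $\cH_p$ because the counting variables have exponential moments. Thus $W$ extends from $\cD$ to the unitary \eqref{eq:U}.

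Finally, by \eqref{eq:local} and \eqref{eq:intB}, $W$ is bounded from $L^1(\bN_n,\lambda)$ to $L^1(\rho_p)$. Approximating $f$ by elements of $\cD$ in $L^1$ and $L^2$ simultaneously gives \eqref{eq:explicit}.
\end{proof}

\section{Thermodynamic limit. Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Since $E$ carries no topology, we need a method of moments in total variation.

\begin{Lemma}\label{lem:moments}
Let $B$ be local and let $\mu_j$ be probability measures on $\bN(B)$ with $\sup_j\int(1+a)^N\dd\mu_j<\infty$ for some $a>0$. Suppose that for every $n$, the finite measures $f\mapsto\int Kf\,\dd\mu_j$ on $\bN(B)\cap\bN_n$ form a Cauchy sequence in total variation. Then $(\mu_j)$ converges in total variation.
\end{Lemma}

\begin{proof}
For measurable $F$ with $|F|\leq1$ and $\tau\in\C$, set
\[
 \Theta_\tau F(\xi)=\sum_{\zeta\subset\xi}\tau^{N(\zeta)}(1-\tau)^{N(\xi)-N(\zeta)}F(\zeta).
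\]
Then $\Theta_1F=F$ and $|\Theta_\tau F|\le(|\tau|+|1-\tau|)^N$. Moreover $\Theta_\tau F=K(\tau^Nf)$, where
\[
 f(\xi)=\sum_{\zeta\subset\xi}(-1)^{N(\xi)-N(\zeta)}F(\zeta),\qquad |f|\le2^N .
\]

If $(\mu_j)$ is not Cauchy, there are $j_i,l_i\to\infty$ and $|F_i|\le1$ such that the functions
\[
 \phi_i(\tau)=\int\Theta_\tau F_i\,\dd(\mu_{j_i}-\mu_{l_i})
\]
satisfy $\inf_i|\phi_i(1)|>0$. They are holomorphic and uniformly bounded on the ellipse $\{|\tau|+|1-\tau|<1+a\}$, which contains $0$ and $1$. The $n$-th Taylor coefficient of $\phi_i$ at $0$ is $\int K(f_i\one_{\bN_n})\,\dd(\mu_{j_i}-\mu_{l_i})$, and it tends to $0$ by assumption. By Montel's theorem a subsequence converges locally uniformly, and the limit must vanish identically. This is a contradiction.
\end{proof}

Applied to an alternating sequence, the lemma gives uniqueness: a law on $\bN$ under which each local count has a finite exponential moment is determined by the integrals of the functions $Kf$.

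Let $P$ be any probability kernel on $\bN_{<\infty}$. We call $\eta\in\bN$ \emph{admissible} for $P$ if
\begin{enumerate}
\item[(A1)] $PKf(\xi)=KPf(\xi)$ for all finite $\xi\subset\eta$ and all measurable $f\geq0$;
\item[(A2)] for each local $B$ there is $a>0$ with $KPe_{a\one_B}(\eta)<\infty$.
\end{enumerate}
Condition (A1) is automatic for a consistent kernel.

\begin{Proposition}\label{prop:pointwise}
If $\eta$ is admissible, there is a unique probability measure $\mu$ on $\bN$ with $\int Kf\,\dd\mu=KPf(\eta)$ for all $f\geq0$. Moreover $P(\eta_{E_j},\cdot)\to\mu$ locally in total variation.
\end{Proposition}

\begin{proof}
Put $\mu_j=P(\eta_{E_j},\cdot)$. By (A1), for $f\geq0$,
\begin{equation}\label{eq:monotone}
 \int Kf\,\dd\mu_j=KPf(\eta_{E_j})\uparrow KPf(\eta).
\end{equation}
Let $B$ be local. Since $Ke_{a\one_B}(\xi)=(1+a)^{\xi(B)}$, condition (A2) gives a uniform exponential moment for the number of particles in $B$. It also shows that on $\bN(B)\cap\bN_n$ the measures in \eqref{eq:monotone} increase to a finite measure, so they converge in total variation.

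By Lemma~\ref{lem:moments}, the laws of the restrictions to $B$ converge in total variation. The limits for $B=E_1,E_2,\dots$ form a projective family, and Kolmogorov's theorem yields a law $\mu$ on $\bN$. For bounded $f$ supported in $\bN(B)\cap\bN_n$, uniform integrability gives $\int Kf\,\dd\mu=KPf(\eta)$. Monotone convergence extends this to all $f\geq0$. Any law with these integrals has exponential moments by (A2), so $\mu$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Represent $P$ by a kernel. Let $Z$ be the set of finite $\xi$ at which the measures $f\mapsto PKf(\xi)$ and $f\mapsto KPf(\xi)$ differ. The second measure is finite, so equality can be tested on a countable generating algebra. Hence $Z$ is measurable and $\lambda(Z)=0$. Condition (A1) reads $K\one_Z(\eta)=0$, so the admissible set is measurable.

For admissible $\eta$ let $\widehat P(\eta,\cdot)$ be the measure from Proposition~\ref{prop:pointwise}, and otherwise let it be $\delta_\eta$. This is a kernel, because the probabilities of local events are pointwise limits of measurable functions.

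Let $\nu$ be tempered with constant $C$. Then $\int K\one_Z\,\dd\nu=0$. As $P$ is conservative and preserves $\lambda$,
\begin{equation}\label{eq:tempered}
 \int KPf\,\dd\nu\le\int C^NPf\,\dd\lambda=\int C^Nf\,\dd\lambda\qquad(f\geq0).
\end{equation}
For $f=e_{a\one_B}$ and $a<1/C$, the right side equals $(1-Ca)^{-\alpha(B)}<\infty$. So $\nu$-almost every $\eta$ is admissible, which proves (a) and (b).

By (a) and \eqref{eq:tempered}, $\nu\widehat P$ is tempered. For $\nu=\rho_p$ and $C=r$ there is equality in \eqref{eq:tempered}, so $\rho_p\widehat P=\rho_p$ by uniqueness. This proves (c).

By (c), for $\nu$-almost all $\eta$ the measure $\widehat P(\eta,\cdot)$ is carried by configurations admissible for $R$. For such $\eta$, if admissible for $P$, we have $\widehat P\widehat RKf(\eta)=\widehat PKRf(\eta)=KPRf(\eta)$ for all $f\geq0$. The uniqueness in (a), applied to $PR$, gives (d).
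\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:process}]
By (c) and (d), the finite-dimensional laws built from $\nu$ and $(\widehat P_t)$ are projective. So the process exists by Kolmogorov's theorem.

For $f,g\geq0$ one has $Kf\cdot Kg=K(f\star g)$, where $f\star g(\xi)\geq0$ is the sum of $f(\zeta)g(\zeta')$ over all pairs of subcollections with union $\xi$ \cite{KK}. Given $f^1,\dots,f^m\geq0$, put
\[
 h=P_{t_1}\bigl(f^1\star P_{t_2-t_1}(f^2\star\cdots\star P_{t_m-t_{m-1}}f^m)\bigr)\ge0 .
\]
By the Markov property, the expectation of $\prod_iKf^i(\eta_{t_i})$ equals $Kh(\eta_{E_j})$ for the finite system. By (a) and (c) it equals $Kh(\eta)$ for the infinite system, outside a $\nu$-null set that does not depend on the $f^i$.

Regard $(\eta_{t_1},\dots,\eta_{t_m})$ as one configuration on $E\times\{1,\dots,m\}$. We have shown that its factorial moment measures increase with $j$ to those of the infinite system. The bound $(1+a)^{\sum_i\eta_{t_i}(B)}\le\sum_i(1+a)^{m\eta_{t_i}(B)}$ and (A2) for the kernels $P_{t_i}$ give a uniform exponential moment. Now apply Lemma~\ref{lem:moments} to the sequence in which the finite laws alternate with the infinite one.
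\end{proof}

\section{Chaos-preserving operators. Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section, until the final proof, $Q$ is a Markov operator on $\cH_p$ and $T=\cU^{-1}Q\cU$. Let $(\eta,\eta')$ have law $\rho_p(\dd\eta)Q(\eta,\dd\eta')$; both marginals are $\rho_p$. Fix a local function $v\geq0$ vanishing off a local set $A$. For $t\geq0$ we have $G_{tv}>0$, and we define the tilted expectation
\[
 \E_t[X]=\E\bigl[X\,G_{tv}(\eta')\bigr].
\]
As $t\to\infty$, the tilt puts a number of particles of order $t$ into $\eta'_A$. Part (b) below says that $\eta$ cannot contain substantially more particles in any local set.

\begin{Lemma}\label{lem:tilt}
\begin{enumerate}
\item[(a)] For real $g\in\cD$, the function $t\mapsto\E_t[\cU g(\eta)]$ extends holomorphically to a neighborhood of $[0,\infty)$. Its Taylor series at $0$ is $\sum_mt^m\la g,Te_{v,m}\ra$. Furthermore $\E_t[\cU g(\eta')]=\sum_mt^m\la g,e_{v,m}\ra$ for all $t\geq0$; in particular $\E_t[1]=1$.
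\item[(b)] For local $B$, $\eps>0$ and $k\geq1$,
\[
 \sup_{t\geq0}\E_t\Bigl[\bigl(\eta(B)-(1+\eps)\eta'(A)\bigr)_+^k\Bigr]<\infty .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $y\mapsto(1+y/s)/(1+sy)$ increases on $[0,\infty)$ from $1$ towards $1/p$. So for complex $t$ near a given $t_0\geq0$ we have $|G_{tv}(\eta')|\le Cb^{\eta'(A)}$ with $b<1/p$. This bound lies in $L^q$ for some $q>1$, and the polynomial $\cU g$ has all moments. Holomorphy follows by dominated convergence. The Taylor series comes from Lemma~\ref{lem:chaos} and $\E[\cU g(\eta)\,\cU e_{v,m}(\eta')]=\la g,Te_{v,m}\ra$. The formula for $\eta'$ is the case in which $Q$ is the identity; the series is then finite.

For (b), note that $G_{tv}(\eta')\le p^{-\eta'(A)}$ for all $t\geq0$. With $b=p^{-1/(1+\eps)}\in(1,1/p)$ we get
\[
 \E_t\bigl[b^{\eta(B)-(1+\eps)\eta'(A)}\bigr]\le\E\bigl[b^{\eta(B)}\bigr]<\infty. \qedhere
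\]
\end{proof}

\begin{Proposition}\label{prop:sectors}
If $T$ preserves positivity, then it maps $L^2(\bN_n,\lambda)$ to itself for every $n$.
\end{Proposition}

\begin{proof}
Let $A,B$ be local, $v=\one_A$, $g=e_{\one_B,n}$ and $\Phi(t)=\E_t[\cU g(\eta)]$. The Taylor coefficients $\la g,Te_{v,m}\ra$ of $\Phi$ are non-negative. By Pringsheim's theorem, a power series with non-negative coefficients and finite radius of convergence $R$ is singular at $R$. So Lemma~\ref{lem:tilt}(a) shows that the series converges everywhere and represents $\Phi$ on $[0,\infty)$.

By Lemma~\ref{lem:tilt}(a), $\E_t[\eta'(A)^n]$ is a polynomial in $t$ of degree at most $n$. By part (b), $\E_t[\eta(B)^n]=O(t^n)$ as $t\to\infty$. As $\cU g$ is a polynomial of degree at most $n$ in $\eta(B)$, it follows that $\Phi(t)=O(t^n)$. Hence $\la e_{\one_B,n},Te_{\one_A,m}\ra=0$ for $m>n$.

Since $A$ and $B$ are arbitrary and $T$ preserves positivity, the block of $T$ from sector $m$ to sector $n$ vanishes for $m>n$. The same argument for $Q^*$ and $T^*$ covers $m<n$.
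\end{proof}

The next step lifts conservation of mass from one particle to all sectors. Positivity of $T$ is no longer assumed.

\begin{Proposition}\label{prop:mass}
Under condition {\rm(iii)} of Theorem~\ref{thm:main}, every $f\in\cD$ satisfies $Tf\in L^1(\lambda)$ and $\int Tf\,\dd\lambda=\int f\,\dd\lambda$.
\end{Proposition}

\begin{proof}
The operator $T$ preserves the sectors, and it fixes $\one_{\bN_0}$ because $Q\one=\one$. So it suffices to treat $e_{v,n}$ with $n\geq1$.

Let $f\in\cD$ be real and supported in $\bN_n$. By \eqref{eq:explicit}, $Kf=\cU g$ with $g=\kappa^{-N}\e^{r\cB}f$, which is $\kappa^{-n}f$ plus terms in lower sectors. By Lemma~\ref{lem:tilt}(a), $\E_t[Kf(\eta)]$ and $\E_t[Kf(\eta')]$ are polynomials in $t$, and
\begin{equation}\label{eq:leading}
 \lim_{t\to\infty}\frac{\kappa^n}{t^n}\E_t[Kf(\eta)]=\la f,Te_{v,n}\ra,\qquad
 \lim_{t\to\infty}\frac{\kappa^n}{t^n}\E_t[Kf(\eta')]=\la f,e_{v,n}\ra .
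\end{equation}
The first limit is non-negative whenever $f\geq0$. Hence $Te_{v,n}\geq0$.

For local $B$ put $X=\kappa\eta'(A)/t$ and $Y=\kappa\eta(B)/t$. Since $Ke_{\one_B,n}(\eta)=\binom{\eta(B)}n$, equation \eqref{eq:leading} gives for every $n$, as $t\to\infty$,
\[
 \E_t[X^n]\to c_n:=n!\int e_{v,n}\,\dd\lambda,\qquad
 \E_t[Y^n]\to c_n(B):=n!\int_{\bN(B)}Te_{v,n}\,\dd\lambda .
\]
Lemma~\ref{lem:tilt}(b) yields $\limsup_t\E_t[(Y-X)_+^k]\le\eps^kc_k$ for every $\eps>0$. So $\E_t[(Y-X)_+^k]\to0$ for all $k$. Consequently
\[
 \E_t|X-Y|\to c_1-c_1(B),\qquad \limsup_{t\to\infty}\E_t\bigl[(X+Y)^k\bigr]\le2^kc_k .
\]
Now use $|X^n-Y^n|\le n|X-Y|^{1/2}(X+Y)^{n-1/2}$ and the Cauchy--Schwarz inequality:
\[
 |c_n-c_n(B)|^2\le n^2\,2^{2n-1}c_{2n-1}\bigl(c_1-c_1(B)\bigr).
\]
As $T$ is a Markov operator on the one-particle space, $c_1(E_j)\to c_1$. Therefore $c_n(E_j)\to c_n$, and monotone convergence gives the claim.
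\end{proof}

When $\alpha$ is infinite, $\rho_p$ does not charge finite configurations. The following lemma nevertheless transfers positivity to them.

\begin{Lemma}\label{lem:lowest}
Let $h\in L^1(\lambda)$ be real and supported on finitely many sectors, with $Kh\geq0$ $\rho_p$-almost everywhere. If $h=0$ on $\{N<k\}$, then $h\geq0$ almost everywhere on $\bN_k$.
\end{Lemma}

\begin{proof}
Let $A\subset B$ be local and $S\subset\bN(A)\cap\bN_k$ measurable. Under $\rho_p$, the restrictions $\eta_B$ and $\eta_{E\setminus B}$ are independent. So by \eqref{eq:local}, the non-negative number $\int Kh(\eta)\one_S(\eta_B)\,\rho_p(\dd\eta)$ equals $(1-p)^{\alpha(B)}p^k$ times
\[
 \int_S\lambda(\dd\xi)\int_{\bN(E\setminus B)}\lambda(\dd\zeta)\,r^{N(\zeta)}\sum_{\xi'\subset\xi}h(\xi'+\zeta).
\]
This expression converges absolutely for $B=A$, since $K|h|\in L^1(\rho_p)$. As $B=E_j\uparrow E$, the sets $\bN(E\setminus B)$ decrease to $\{0\}$. By dominated convergence, $0\le\int_SKh\,\dd\lambda=\int_Sh\,\dd\lambda$.
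\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii). The operator $T$ commutes with $\kappa^N$ and with $\cB$. It maps $\cD$ to functions in $L^1(\lambda)\cap\fF$ supported on finitely many sectors. By Theorem~\ref{thm:limit} and \eqref{eq:explicit}, for $f\in\cD$,
\[
 \widehat T\cU f=KT\e^{-r\cB}\kappa^Nf=K\e^{-r\cB}\kappa^NTf=\cU Tf .
\]
Hence $Q=\widehat T$, which is a Markov operator on $\cH_p$.

(ii)$\Rightarrow$(iii). By Proposition~\ref{prop:sectors}, $T$ preserves the sectors. So $Q$ preserves every chaos, and the restriction of $T$ to $\bN_1$ is a Markov operator.

(iii)$\Rightarrow$(i). Let $f\in\cD$ be non-negative and supported in $\bN_n$. By Proposition~\ref{prop:mass}, $T\e^{r\cB}f$ is integrable. Thus \eqref{eq:explicit} applies and gives
\[
 0\le QKf=\cU\kappa^{-N}T\e^{r\cB}f=Kh,\qquad h:=\e^{-r\cB}T\e^{r\cB}f .
\]
The function $h$ is supported in $\{N\leq n\}$, and its component in $\bN_k$ is
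\[
 h^{(k)}=\sum_{i+l=n-k}\frac{(-r)^i\,r^l}{i!\,l!}\,\cB^iT\cB^lf .
\]
By \eqref{eq:intB} and Proposition~\ref{prop:mass}, each function $\cB^iT\cB^lf$ in this sum has the same integral $\frac{n!}{k!}\int f\,\dd\lambda$. By the binomial theorem, $\int h^{(k)}\dd\lambda=0$ for $k<n$. Lemma~\ref{lem:lowest} now shows, successively for $k=0,1,\dots,n-1$, that $h^{(k)}\geq0$ and hence $h^{(k)}=0$. One more application gives $h^{(n)}\geq0$. Thus
\[
 Tf=h^{(n)}\geq0,\qquad r(T\cB f-\cB Tf)=h^{(n-1)}=0 .
\]

By density, $T$ preserves positivity, and Proposition~\ref{prop:mass} gives $T^*\one=\one$. Condition (iii) is invariant under taking adjoints, so also $T\one=\one$, and $T$ is a Markov operator. The operators $T\cB$ and $\cB T$ are positive and $L^1$-bounded on each sector, and they agree on $\cD$. Hence they agree on all non-negative functions, which means that $T^*$ is consistent. The same argument applied to $T^*$ shows that $T$ is consistent.
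\end{proof}

\section{Unitary symmetries. Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

Let $\alpha$ be finite. By \eqref{eq:local}, the map $Jf=(1-p)^{\alpha(E)/2}p^{N/2}f$ is unitary from $\cH_p$ to $\fF$. A conservative kernel commutes with $J$. It defines a Markov operator on $\cH_p$ if and only if it does so on $\fF$, with the same time reversal. We use two results of \cite{FJW}.
\begin{enumerate}
\item[(1)] For $U_0=U(\operatorname{artanh}s,0)$ one has $U_0=\cU J$ \cite[Theorem~2.4]{FJW}.
\item[(2)] For measurable $z$ with $\|z\|_\infty<1$, put $\mathcal E_z=e_{z/s}\in\cH_p$. Then $U(\beta,\theta)\mathcal E_z$ is a scalar multiple of $\mathcal E_{g\circ z}$ \cite[Proposition~5.1]{FJW}.
\end{enumerate}

The vectors $\mathcal E_z$ span a dense subspace, and by \eqref{eq:gf} no two of them are orthogonal. A unitary that has all of them as eigenvectors is therefore a scalar. By (2), $U(\beta,\theta)$ is thus determined by $g$ up to a phase, and composition of automorphisms corresponds to multiplication of unitaries up to a phase. So for a bounded operator $P$, the automorphisms whose unitaries commute with $P$ form a group $\Gamma$.

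\begin{Lemma}\label{lem:group}
If $P$ is conservative and $\Gamma$ contains some $g$ with $g(0)\ne0$, then $\Gamma$ contains all automorphisms of the disk.
\end{Lemma}

\begin{proof}
The rotations about $0$ correspond to functions of $N$, so they lie in $\Gamma$. Let $\ell>0$ be the hyperbolic distance from $0$ to $g(0)$. With each of its points, the orbit $\Gamma0$ contains the hyperbolic circle of radius $\ell$ around that point. Every point of the disk can be reached from $0$ by finitely many steps of length $\ell$. So $\Gamma$ is transitive and contains the full stabilizer of $0$.
\end{proof}

\begin{Lemma}\label{lem:cons}
A Markov operator $P$ on $\cH_p$ that commutes with a non-exceptional $U(\beta,\theta)$ is conservative.
\end{Lemma}

\begin{proof}
Let $(\eta,\eta')$ have law $\rho_p(\dd\eta)P(\eta,\dd\eta')$. Since $\E|F(\eta')-F(\eta)|^2=2\operatorname{Re}\la F,F-PF\ra$, we have $PF=F$ if and only if $F(\eta')=F(\eta)$ almost surely. Put
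\[
 V=\{w\in\C\colon|w|<1/s,\ Pw^N=w^N\}.
\]
Then $1\in V$. As $w^N=\mathcal E_{sw}$, property (2) gives $g(sV)\subset sV$.

Suppose that $P$ is not conservative. Then $(N(\eta),N(\eta'))=(m,n)$ with positive probability for some $m\ne n$, and $w^m=w^n$ for all $w\in V$. So $V\setminus\{0\}$ is a finite set of roots of unity. It is closed under multiplication, hence it is the group of $d$-th roots of unity for some $d$. Moreover $g$ permutes the finite set $sV$.

If $d=1$, then $sV$ is $\{s\}$ or $\{0,s\}$, and the unitary is exceptional. If $d\geq2$, consider
\[
 \psi(z)=\sum_{y\in sV}\frac{|1-\overline zy|^2}{(1-|z|^2)(1-|y|^2)}
 =\frac1{1-|z|^2}\biggl(\frac{d\,(1+p|z|^2)}{1-p}+\one_{\{0\in V\}}\biggr).
\]
Each summand is a M\"obius invariant of the pair $(z,y)$, so $\psi\circ g=\psi$. The only minimizer of $\psi$ is $0$. Hence $g(0)=0$, and the unitary is again exceptional.
\end{proof}

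\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume (a). Then $P$ is conservative, and $\widehat P=P$ because $E_j=E$. Theorem~\ref{thm:main} and (1) give $PU_0=U_0P$, and Lemma~\ref{lem:group} yields (b). Clearly (b) implies (c).

Assume (c). By Lemma~\ref{lem:cons}, $P$ is conservative, and by Lemma~\ref{lem:group} it commutes with $U_0$. Regarding $P$ as a Markov operator on $\fF$, we see from (1) that $\cU P\cU^{-1}$ is the Markov operator $P$ on $\cH_p$. Theorem~\ref{thm:main} gives (a).

It remains to treat the exceptional unitaries. If $g(s)=s$, take the orthogonal projection onto the span of $\mathcal E_s=\one$. If $g$ exchanges $0$ and $s$, take the projection onto the span of $\mathcal E_s$ and $\mathcal E_0=\one_{\bN_0}$. Both are conditional expectations, and by (2) they commute with the unitary. Neither is conservative, so neither is consistent.

If $g(0)=0$, let $P$ resample the position from $\alpha/\alpha(E)$ on $\bN_1$ and act as the identity on the other sectors. It commutes with all functions of $N$. For $f$ supported in $\bN_1$ and non-constant there, $P\cA f=\cA f\neq\cA Pf$.
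\end{proof}

\section{The inclusion process. Proof of Corollary~\ref{cor:sip}}\label{sec:sip}

Consistency and reversibility were proven for finite $\alpha$ in \cite[Theorem~5.2]{FJRW}; we check them for $\sigma$-finite $\alpha$. Let $u$ be bounded, $qu(x)=\int c(x,y)(u(y)-u(x))\,\alpha(\dd y)$, and $\xi=\delta_{x_1}+\dots+\delta_{x_n}$. Then
\[
 Le_u(\xi)=\sum_iqu(x_i)\prod_{k\ne i}u(x_k)+\sum_{i<l}c(x_i,x_l)\bigl(u(x_i)-u(x_l)\bigr)^2\prod_{k\ne i,l}u(x_k).
\]
Neither $qu$ nor the differences change when $u$ is replaced by $1+u$. Hence $LKe_u=KLe_u$. At fixed $\xi$, both $LKf(\xi)$ and $KLf(\xi)$ are integrals of $f$ against finite signed measures, so $LK=KL$ on $\bN_{<\infty}$. Comparing adjacent sectors gives $L\cA=\cA L$, and $P_t$ is consistent.

In \eqref{eq:sip} we may replace $\alpha+\eta$ by $\alpha+\eta-\delta_x$, since a jump from $x$ to $x$ has no effect. By \eqref{eq:mecke}, the jump measure under $\lambda$ is then the image of
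\[
 c(x,y)\,(\alpha+\zeta)(\dd x)\,(\alpha+\zeta)(\dd y)\,\lambda(\dd\zeta)
\]
under $(x,y,\zeta)\mapsto(\zeta+\delta_x,\zeta+\delta_y)$. It is symmetric, so $\lambda$ is reversible.

On each sector, $L$ is therefore bounded in $L^1(\lambda)$, and bounded and self-adjoint in $L^2(\lambda)$. So $\cD$ is a core for the generator of $(P_t)$ on $\fF$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:chaos}, the polynomials $K\cD$ form a core for the self-adjoint generator $\widehat L$ of $\widehat P_t=\cU P_t\cU^{-1}$. Differentiating $\widehat P_tKf=KP_tf$ in $L^1(\rho_p)$ gives $\widehat LKf=KLf$ for $f\in\cD$.

It remains to identify $KLf$ with \eqref{eq:sip}. The function $F=Kf$ depends only on $\eta_B$ for some local $B$. For fixed $\eta$, the increments $F(\eta-\delta_x+\delta_y)-F(\eta)$ are bounded, and they vanish unless $x\in B$ or $y\in B$. The integral
\[
 \iint c(x,y)\,\one_{\{x\in B\text{ or }y\in B\}}\,\eta(\dd x)\,(\alpha+\eta)(\dd y)
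\]
has finite expectation under $\rho_p$, by \eqref{eq:local} and the assumptions on $c$. Also $K|Lf|\in L^1(\rho_p)$. So for almost every $\eta$ we may let $j\to\infty$ in $LF(\eta_{E_j})=KLf(\eta_{E_j})$ by dominated convergence. This gives $LF=\widehat LF$. \qed

\appendix
\section{Two counterexamples}\label{app}

\subsection{Stationarity cannot replace reversibility}\label{app:stick}

Let $a=\alpha(E)<\infty$, and suppose that $0<\alpha(B)<a/2$ for some $B$. Draw independent variables $V\sim{\rm Beta}(1,a)$ and $Y\sim\alpha/a$, and move each particle independently to $Y$ with probability $V$. The resulting kernel $P$ is consistent, because the particles move independently given $(V,Y)$.

The measure $\lambda_n/(a)_n$ is the law of a sample of size $n$ from a Dirichlet process $\mu$ with parameter $\alpha$. By Sethuraman's identity \cite{Set}, $(1-V)\mu+V\delta_Y$ has the same law as $\mu$. So $P_t=\e^{t(P-I)}$ is a consistent semigroup that preserves $\lambda$ and every $\rho_p$.

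Let $h=\one_B-\alpha(B)/a$ and $f=e_{h,2}$. Then $\cB f=e_{h^2,1}$, and $h^2$ is not constant. Using $\E(1-V)^k=a/(a+k)$ we find, modulo functions of $N$,
\[
 \cB P_tf=\e^{-2t/(a+2)}e_{h^2,1},\qquad P_t\cB f=\e^{-t/(a+1)}e_{h^2,1}.
\]
Hence $P_t^*$ is not consistent for any $t>0$. By Theorem~\ref{thm:finite}, $P_t$ commutes with no non-exceptional $U(\beta,\theta)$.

\subsection{The one-particle condition cannot be dropped}\label{app:rot}

Let $E=\{1,2\}$ and $\alpha(\{i\})=1/2$, and write $\eta_i=\eta(\{i\})$. For independent standard normal variables $Z_1,Z_2$ put
\[
 \gamma_i=Z_i^2/2,\qquad\gamma_1'=(Z_1+Z_2)^2/4,\qquad\gamma_2'=(Z_1-Z_2)^2/4 .
\]
Given these, let $\eta_i$ and $\eta_i'$ be independent Poisson variables with means $r\gamma_i$ and $r\gamma_i'$. The pair $(\eta,\eta')$ is exchangeable with marginals $\rho_p$. So $QF(\eta)=\E[F(\eta')\mid\eta]$ is a self-adjoint Markov operator.

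Given $\eta$, the $\gamma_i$ are independent gamma variables with shape $\eta_i+1/2$ and rate $1+r$. Each conditional expectation along the chain $\eta',\gamma',\gamma,\eta$ maps polynomials to polynomials without raising the degree. Being self-adjoint, $Q$ therefore preserves every chaos. Since $\gamma_1'\gamma_2'=(\gamma_1-\gamma_2)^2/4$,
\[
 Q(\eta_1\eta_2)=\frac{p^2}4(\eta_1-\eta_2)^2+\text{terms of lower degree}.
\]
For the indicator $f$ of $\{\delta_1+\delta_2\}$ we have $Kf=\eta_1\eta_2$, and $QKf$ and $KTf$ have the same leading terms by \eqref{eq:explicit}. Hence $Tf(\delta_1+\delta_2)=-p^2/2<0$, and $T$ does not preserve positivity.

\end{document}
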